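\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}[1]{\mathbb{E}_{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\tm}{\mathrm{t}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}

\begin{document}

\title{Functional representation of all auxiliary problems of the Volterra hierarchy.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The functional representation of the Volterra hierarchy was obtained for one
auxiliary problem, the standard $2\times2$ Lax pair. We extend it to all of
them. We prove that every auxiliary problem of the Volterra lattice, linear or
nonlinear, of any size and order and with any explicit dependence on $n$ and
$t$, is locally gauge equivalent to an explicit normal form. This form is built
from the conservation laws and a representation of the Borel subalgebra of the
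loop algebra of $sl_2$. It follows that every auxiliary problem extends to the
whole hierarchy, and that all its flows are contained in one functional
equation. Every irreducible Lax pair is, up to a scalar pair, a tensor product
of symmetric powers of the standard one.
\end{abstract}

\section{Introduction.}

The subject of this paper is the Volterra lattice
\begin{equation}
  \dot u_n=u_n(u_{n+1}-u_{n-1}).
\label{ve}
\end{equation}
Its integrability goes back to Manakov \cite{M} and to Kac and van Moerbeke
\cite{KM}. It is the compatibility condition of the auxiliary problem
$\Psi_{n+1}=U_n\Psi_n$, $\dot\Psi_n=V_n\Psi_n$ with
\begin{equation}
  U_n=\begin{pmatrix}\lambda&u_n\\-1&0\end{pmatrix},\qquad
  V_n=\begin{pmatrix}u_n&\lambda u_n\\-\lambda&u_{n-1}-\lambda^2\end{pmatrix}.
\label{std}
\end{equation}
Starting from this problem, Vekslerchik \cite{V} showed that the whole Volterra
hierarchy (VH) is contained in one equation for the tau-functions,
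\begin{equation}
  \zeta\,\tau_{n-2}\,\E\zeta\tau_{n+1}-\tau_{n-1}\,\E\zeta\tau_n
  +\tau_n\,\E\zeta\tau_{n-1}=0,\qquad
  u_n=\frac{\tau_{n+1}\tau_{n-2}}{\tau_n\tau_{n-1}}.
\label{vek}
\end{equation}
Here $\E\zeta$ is the Miwa shift $t_j\to t_j+\zeta^j/j$ of the times
$\tm=(t_1,t_2,\dots)$. He then expressed through the Miwa shifts the
Baker--Akhiezer function of (\ref{std}), the conserved densities, and a Miura
and a B\"acklund transformation. Functional representations of other
hierarchies are studied in \cite{DM}.

However, (\ref{std}) is only one auxiliary problem. The matrices could be
larger, could involve many neighbouring sites, and could depend on $n$ and $t$.
The problem could also be nonlinear, as it is for a general Miura map. Nothing
in the definition guarantees that such a problem is related to (\ref{std}), or
even that it is compatible with the higher flows. We find all these problems
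and give a functional representation that covers every one of them.

For PDEs the search for all auxiliary problems began with Wahlquist and
Estabrook \cite{WE}. For the KdV equation it was carried out by van Eck
\cite{vE} in the lowest order and by Igonin \cite{I06} in all orders; see also
\cite{IM}. From the last two papers we take the idea that raising the order
produces central extensions. Our main tool is a lattice version of Marvan's
characteristic element \cite{Ma}. For lattices, Deconinck \cite{D} used the
Wahlquist--Estabrook method to construct Lax pairs from an ansatz. Berkeley and
Igonin \cite{BI} built Miura maps from the Taylor coefficients in $\lambda$ of a
given pair. Igonin \cite{I24,I26} has obtained gauge invariants of lattice Lax
pairs and conditions under which a given pair can be simplified. These works do
not list all pairs of an equation, and we know of no earlier classification of
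the auxiliary problems of (\ref{ve}) without a bound on the order.

After collecting the conservation laws (section \ref{s-cl}) we present the
normal form (section \ref{s-zcr}) and prove that every auxiliary problem
reduces to it (section \ref{s-proof}). The functional equation is derived in
section \ref{s-miwa}. Section \ref{s-baf} treats linear problems and Miura
maps. A lemma on conservation laws is proved in the appendix.

\section{Conservation laws.}\label{s-cl}

Fix arbitrary nonzero complex numbers $u_n^0$ and write $u_n=u_n^0e^{x_n}$. We
call the point $t=0$, $x=0$ the origin. A sequence $f_n$ is \emph{local} if
each $f_n$ is a formal power series in $t$ and in the $x_k$ with $|k-n|\le R$,
where $R$ does not depend on $n$. Translation invariance is not assumed. We
write $n\ll k$ when $k-n$ exceeds a suitable constant, and put
\[
  \Delta f_n=f_{n+1}-f_n,\qquad \delta_k=\frac{\partial}{\partial x_k},\qquad
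  D=\partial_t+\sum_k(u_{k+1}-u_{k-1})\delta_k .
\]
Then
\begin{equation}
  \delta_kD=D\delta_k+u_k(\delta_{k-1}-\delta_{k+1}).
\label{comm}
\end{equation}
A conservation law is a pair of local sequences with $D\rho_n=\Delta\sigma_n$.
By (\ref{comm}), its characteristic $q_k=\sum_n\delta_k\rho_n$ satisfies
\begin{equation}
  Dq_n=u_n(q_{n+1}-q_{n-1}).
\label{cos}
\end{equation}

We need the laws labelled by $i\in\{-,0,*,1,2,\dots\}$. The first three are
\[
\begin{array}{c|c|c|c}
 i&\rho^i_n&\sigma^i_n&q^i_n\\ \hline
 -&(-1)^n\ln u_n&(-1)^n(u_{n-1}-u_n)&(-1)^n\\
 0&\ln u_n&u_n+u_{n-1}&1\\
 {*}&n\ln u_n+2tu_n&(n-1)u_n+nu_{n-1}+2tu_nu_{n-1}&n+2tu_n
\end{array}
\]
The others come from the power series $A_n=A_n(\zeta)$ defined by
\begin{equation}
  A_n=1+\zeta u_nA_nA_{n+1}.
\label{A}
\end{equation}
Namely,
\begin{equation}
  \sum_{j\ge1}\zeta^j\rho^j_n=\ln A_n,\qquad
  \sum_{j\ge1}\zeta^j\sigma^j_n=u_{n-1}(A_n-1).
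\label{rho}
\end{equation}
Indeed, both $D\ln A_n$ and $\Delta[u_{n-1}(A_n-1)]$ solve
$\varepsilon_n=(A_n-1)(u_{n+1}-u_{n-1}+\varepsilon_{n+1})$, and this recurrence
has only one solution in power series in $\zeta$. Since
$\delta_k\ln A_n=\prod_{i=n}^k(A_i-1)$ for $k\ge n$, the series
$\kappa_n=\sum_{j\ge1}\zeta^jq^j_n$ satisfies
\begin{equation}
  \kappa_n=(A_n-1)(1+\kappa_{n-1}).
\label{kappa}
\end{equation}
So $q^j_n$ is a homogeneous polynomial of degree $j$. Its rightmost variable
$u_{n+j-1}$ occurs only in the monomial $u_n\cdots u_{n+j-1}$, whose coefficient
is $1$. Removing the $q^j$ one by one, from the highest, we get the following
independence property.

\medskip\noindent
(I) \emph{If finitely many fixed series $c_i$, each in $t$ and finitely many
$x_k$, satisfy $\sum_ic_iq^i_m=0$ for all $m\ll0$, then all $c_i=0$.}
\medskip

Applying $\delta_k$ to (\ref{cos}) gives, for $k\ne n$,
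\begin{equation}
  D\delta_kq_n=u_n\delta_k(q_{n+1}-q_{n-1})+u_k(\delta_{k+1}-\delta_{k-1})q_n .
\label{dcos}
\end{equation}
For $k=n$ one adds $u_n(q_{n+1}-q_{n-1})$ on the right. Introduce
$G^l_n=G^l_n[q]$ by
\[
  G^l_n=\frac{\delta_{n+l}\,q_n}{u_n\cdots u_{n+l}}\quad(l\ge0),\qquad
  G^{-1}_n=\delta_{n-1}q_n+q_n+q_{n-1}.
\]
The equations with $k=n+l$, $l\ge0$, become
\begin{equation}
\begin{split}
  \Delta G^{l-1}_n={}&DG^l_n+(u_{k+1}+u_k-u_n-u_{n-1})G^l_n\\
  &+u_nu_{n-1}G^{l+1}_{n-1}-u_ku_{k+1}G^{l+1}_n .
\end{split}
\label{G}
\end{equation}
The \emph{order} $N$ of $q$ is the largest $l\ge0$ with $G^l\ne0$, or $-1$ if
there is none. Equation (\ref{G}) with $l=N+1$ shows that the \emph{leading
coefficient} $G^N_n$ does not depend on $n$.

Let $\bar\rho^i_n$ be $\rho^i_n$ minus its value at the origin. The next
statement, proved in the appendix, says that our list is complete and that
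there are no bilocal laws built from it.

\medskip\noindent
\textbf{Lemma.} \emph{Let $w_{ij}=-w_{ji}$ be constants, almost all zero, and
let local sequences $r_n$, $s_n$ satisfy
\begin{equation}
  Dr_n-\Delta s_n+\tfrac12\sum_{i,j}w_{ij}\,\bar\rho^i_n
  (\sigma^j_n+\sigma^j_{n+1})=0 .
\label{quad}
\end{equation}
Then $w=0$, and $r_n=\sum b_i\bar\rho^i_n+\Delta f_n$,
$s_n=\sum b_i\sigma^i_n+Df_n$ with finitely many constants $b_i$ and a local
$f_n$.}

\section{Zero-curvature representations.}\label{s-zcr}

Let $L$ be any complex Lie algebra. The exponentials of $L$-valued power series
vanishing at the origin form a group under the Campbell--Hausdorff product. An
\emph{auxiliary problem} is a local sequence $U_n$ in this group, together with
a local $L$-valued sequence $V_n$, such that
\begin{equation}
  V_{n+1}=DU_n\,U_n^{-1}+\Ad U_n\,V_n .
\label{zc}
\end{equation}
A local sequence $g_n$ in the group acts by the gauge transformation
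\[
  U_n\to g_{n+1}U_ng_n^{-1},\qquad V_n\to Dg_n\,g_n^{-1}+\Ad g_n\,V_n .
\]

This includes every $d\times d$ Lax pair that is analytic near the origin, with
invertible $U_n$. A constant change of basis at each site makes $U_n=1$ at the
origin, and $L=gl_d$. It also includes the nonlinear problems
\[
  \Psi_{n+1}=U_n(t,x;\Psi_n),\qquad D\Psi_n=V_n(t,x;\Psi_n),\qquad
  \Psi_n\in\C^d,
\]
where $U_n$ and $V_n$ are analytic germs along an orbit of the maps
$U_n(0,0;\cdot)$, and these maps are locally invertible. A change of
coordinates at each site makes them the identity. Then $L$ consists of the
germs of holomorphic vector fields, with the sign of the bracket chosen so that
the group product is composition. We call problems of these two kinds
\emph{analytic}.

Let $\bb$ be the Lie algebra with generators $h,e_0,e_1$ and relations
\begin{equation}
  [h,e_0]=e_0,\qquad [h,e_1]=-e_1,\qquad (\ad e_0)^3e_1=(\ad e_1)^3e_0=0 .
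\label{serre}
\end{equation}
By the Gabber--Kac theorem \cite{GK}, the last two relations define the
positive nilpotent subalgebra of the affine algebra $A_1^{(1)}$. Hence $\bb$ is
the subalgebra of $sl_2[\lambda]$ with the basis $\lambda^{2j}h$,
$\lambda^{2j}e_0$, $\lambda^{2j}e_1$ ($j\ge0$), where
\begin{equation}
  h=\frac12\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
  e_0=\begin{pmatrix}0&0\\ \lambda&0\end{pmatrix},\qquad
  e_1=\begin{pmatrix}0&-\lambda\\0&0\end{pmatrix}.
\label{loop}
\end{equation}
We put $h_n=(-1)^nh$ and $e_{n+2}=e_n$, so that
$[e_n,e_{n+1}]=-2\lambda^2h_n$.

Take $h,e_0,e_1\in L$ obeying (\ref{serre}). Take also $a_i\in L$, for
$i=0,*,1,2,\dots$, almost all zero, which commute with each other and with
$h,e_0,e_1$. The \emph{normal form} with these data is
\begin{equation}
\begin{aligned}
  U_n&=\exp(e_n)\;u_n^{h_n}\;\exp\Bigl(\sum_ia_i\rho^i_n\Bigr),\\
  V_n&=(u_{n-1}-u_n)h_n-e_n-u_ne_{n+1}+\tfrac12[e_n,e_{n+1}]
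       +\sum_ia_i\sigma^i_n .
\end{aligned}
\label{nf}
\end{equation}
The terms with $a_i$ drop out of (\ref{zc}). With $\alpha=\ad e_n$ we have
$e^\alpha h_n=h_n-e_n$, and the rest of the right-hand side of (\ref{zc}) is
\[
  (u_{n+1}-u_n)h_n-u_{n+1}e_n-e^\alpha(1-\alpha/2)e_{n+1}.
\]
So (\ref{zc}) reduces to
$e^\alpha(1-\alpha/2)e_{n+1}=(1+\alpha/2)e_{n+1}$, which holds because
$\alpha^3e_{n+1}=0$.

For matrices, (\ref{nf}) is meant literally. For example, (\ref{loop}) with
$a_0=1/2$ and no other $a_i$ gives (\ref{std}) after the gauge transformation
$g_n=e^{-\lambda^2t/2}J^n$, where
$J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. For general $L$
we mean by (\ref{nf}) the version in which $U_n=1$ at the origin:
\begin{equation}
  U_n=\exp\Bigl(x_n\,\theta_nh_n+\sum_ia_i\bar\rho^i_n\Bigr),\qquad
  V_n=\theta_n\bigl(V_n|_{a=0}\bigr)+\sum_ia_i\sigma^i_n .
\label{nf1}
\end{equation}
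Here $V_n|_{a=0}$ is taken from (\ref{nf}), and
\[
  \theta_0=1,\qquad
  \theta_{n+1}=\theta_n\circ(u_n^0)^{-\ad h_n}\circ e^{-\ad e_n}
\]
are automorphisms of $\bb$, applied before $\bb$ is mapped to $L$. For matrices
the two versions differ by a constant change of basis at each site.

\medskip\noindent
\textbf{Theorem 1.} \emph{Every auxiliary problem of the Volterra lattice is
gauge equivalent to exactly one normal form (\ref{nf1}). For an analytic
problem the gauge transformation is analytic. In particular, the gauge classes
of germs of $d\times d$ Lax pairs correspond one-to-one, through (\ref{nf}), to
the conjugacy classes of matrix data $(h,e_0,e_1,a_i)$.}

\section{Reduction to the normal form.}\label{s-proof}

We attach to each problem a solution of (\ref{cos}), and prove Theorem 1 by
induction on its order.

\subsection*{The characteristic element.}

Let $T_{nm}=U_{n-1}\cdots U_m$ for $n\ge m$, and $T_{mn}=T_{nm}^{-1}$. A
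\emph{section} is an $L$-valued sequence $y_n$, not necessarily local, with
$y_{n+1}=\Ad U_n\,y_n$. It is determined by its component at any one site. By
(\ref{zc}), $D$ acts on sections by $y_n\mapsto Dy_n-[V_n,y_n]$.

Let $\nabla^+_ky$ be the section whose components for $n\ll k$ are
$\delta_ky_n$. Let $\nabla^-_ky$ be the section with these components for
$n\gg k$. Each of the two families consists of commuting derivations and obeys
(\ref{comm}). Define the section $Q_k$ by
\[
  (Q_k)_m=T_{nm}^{-1}\,\delta_kT_{nm},\qquad m\ll k\ll n .
\]
These definitions are gauge covariant, because $g_m$ and $g_n$ do not contain
$x_k$. Differentiating $y_n=\Ad T_{nm}\,y_m$, and using
$\delta_j\delta_k=\delta_k\delta_j$, we get
\begin{equation}
  \nabla^-_k=\nabla^+_k+\ad Q_k,\qquad
  H_{jk}:=\nabla^+_kQ_j=\nabla^-_jQ_k .
\label{H}
\end{equation}
From $DT_{nm}=V_nT_{nm}-T_{nm}V_m$ and (\ref{comm}),
\begin{equation}
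  DQ_k=u_k(Q_{k+1}-Q_{k-1}).
\label{DQ}
\end{equation}
Thus (\ref{G}) holds for $Q$, with $\nabla^+$ in place of $\delta$. By locality
$H_{jk}=0$ for $j\ll k$, so $Q$ has a finite order $N$, which is gauge
invariant.

Call a section \emph{flat} if all $\nabla^\pm_k$ annihilate it. If $c$ is flat,
then $c$ commutes with all $Q_k$ by (\ref{H}), and $Dc$ is flat by
(\ref{comm}).

\subsection*{The case $N=-1$.}

Here $H_{jk}=0$ for $j\le k$, so $\nabla^+_kQ_{k+1}=-[Q_k,Q_{k+1}]$. The
leading coefficient is
\begin{equation}
  2a=Q_k+Q_{k+1}-[Q_k,Q_{k+1}].
\label{a}
\end{equation}
It does not depend on $k$. Taking $k$ far to the left or far to the right shows
that $a$ is flat. Put $\eta_k=Q_k-a$ and $f_k=\eta_k+\eta_{k+1}$. Then
\[
  [\eta_k,f_k]=f_k,\qquad [\eta_{k+1},f_k]=-f_k,\qquad
  D\eta_k=u_k(f_k-f_{k-1})-Da .
\]
The operators $\alpha=\ad f_k$ and $\beta=\ad\eta_k$ satisfy
\[
  \beta\alpha=\alpha(\beta+1),\qquad \beta f_{k-1}=-f_{k-1},\qquad
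  \beta f_{k+1}=(\alpha-1)f_{k+1}.
\]
Applying $D$ to $[\eta_k,f_k]=f_k$ gives
\begin{equation}
  u_k(2+\alpha)f_{k-1}-u_{k+1}(2-\alpha)f_{k+1}+2Da=0 .
\label{r1}
\end{equation}
Applying $\beta$ to this equation gives
\begin{equation}
  u_kf_{k-1}=u_{k+1}\bigl(1-\alpha+\tfrac12\alpha^2\bigr)f_{k+1}.
\label{r2}
\end{equation}
Applying $\beta+1$ to (\ref{r2}) gives $\alpha^3f_{k+1}=0$. It follows that
$\alpha^3f_{k-1}=0$, that (\ref{r2}) can be solved for $f_{k+1}$, and, by
(\ref{r1}), that $Da=0$. Therefore
\begin{equation}
  h=\eta_0,\qquad e_0=-u_0f_0,\qquad e_1=-f_{-1}
\label{gen}
\end{equation}
satisfy (\ref{serre}) and commute with $a$. Together with $a$ they determine
all $Q_k$ by (\ref{r2}).

We now choose the gauge. (For $U_n$ depending on three sites, a reduction of
this kind is given in \cite{I24}.) For fixed $n$ put
$\Gamma_k=\delta_kT_{nm}\,T_{nm}^{-1}$, where $m\ll n$ if $k\ge n$, and
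$m\gg n$ if $k<n$. The connection form $\sum_k\Gamma_kdx_k$ involves only
variables within a bounded distance of $n$. Its curvature vanishes in two
directions lying on the same side of $n$. For $j<n\le k$ it is $\pm H_{jk}=0$.
So $\Gamma_k=\delta_kg_n\,g_n^{-1}$ for a local $g_n$, and the gauge
transformation $g_n^{-1}$ makes all $\Gamma_k$ zero.

After that $U_n$ depends only on $t$ and $x_n$, and
$(Q_n)_n=U_n^{-1}\delta_nU_n$. This component does not depend on $x_n$, since
$H_{nn}=0$. A further transformation $g_n(t)$ gives
\[
  U_n=\exp\bigl(x_nb_n(t)\bigr),\qquad b_n=Q_n|_{x=0}.
\]
Take the values of (\ref{gen}) and of $a_0=a$ at $x=0$, and build from them the
normal form $(U^0_n,V^0_n)$, treating $t$ as a frozen parameter. It has order
$-1$, and at the site $0$ its characteristic elements are
\[
  Q_{-1}=a-h-e_1,\qquad Q_0=a+h,\qquad Q_1=a-h-e_0/u_0 .
\]
At $x=0$ these agree with ours. By (\ref{r2}) all $b_n$ agree, so $U^0_n=U_n$.

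The difference $W_n=V_n-V_n^0$ satisfies
$W_{n+1}=\Ad U_n\,W_n+\partial_tU_n\,U_n^{-1}$. Hence
$\delta_kW_{n+1}=\Ad U_n\,\delta_kW_n$ for $k\ne n$, and by locality $W_n$
depends only on $t$. A transformation $g(t)$, the same at all sites, makes
$W_0=0$. Now subtract the equations (\ref{DQ}) of the two problems at the site
$0$. The result is $\partial_t(Q_k)_0=0$. So $h,e_0,e_1,a$ are constant and all
$W_n$ vanish. The problem is in normal form.

\subsection*{The case $N\ge0$.}

The leading coefficient $c=H_{j,j+N}/(u_j\cdots u_{j+N})$ does not depend on
$j$. It is flat, because
\[
  \nabla^+_mH_{j,j+N}=\nabla^+_{j+N}H_{jm}=0\quad(j\ll m),\qquad
  \nabla^-_mH_{j,j+N}=\nabla^-_jH_{m,j+N}=0\quad(j\gg m).
\]
We first make $c$ central. By a transformation $g_n(t)$ arrange that $U_n=1$ at
$x=0$. Let $R$ be the range of $U_n$. Let $g_n$ be $T_{nm}$, $m\ll n$, with
$x_k=0$ substituted for all $k<n-R$. This sequence is local and independent of
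$m$. The component $y_n$ of a flat section contains no $x_k$ with $|k-n|>R$.
Hence $y_n=\Ad g_n\,y(t)$, where $y(t)$ is the common value of the components
at $x=0$. After the transformation $g_n^{-1}$, the components of every flat
section are therefore independent of $n$ and $x$. A transformation $g(t)$, the
same at all sites, then makes $V_0=0$ at $x=0$.

The flat section $Dc$ has the components $c'-[V_n,c]$, and they all equal the
value at $n=0$, $x=0$, which is $c'$. So $c$ commutes with $V_n$ and with
$\ln U_n$. By repetition the same is true of $c',c'',\dots$. Differentiating
these relations, we see that the Taylor coefficients of $c$ commute with those
of all $V_n$ and $\ln U_n$. Replace $L$ by the subalgebra generated by the
latter. Then $c$ takes values in its centre $Z$.

Modulo $Z$ the order is less than $N$. By induction, and after lifting the
gauge transformation, we may assume that the problem is in normal form modulo
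$Z$. Lift $h$ and the nonzero $a_i$ to $L$ arbitrarily. Given lifts $\hat e_0$,
$\hat e_1$, put $e_0=[h,\hat e_0]$ and $e_1=-[h,\hat e_1]$. These are lifts
which obey the first two relations (\ref{serre}). The elements
\[
  (\ad e_0)^3e_1,\qquad(\ad e_1)^3e_0,\qquad[a_i,e_0],\qquad[a_i,e_1]
\]
are central, while $\ad h$ multiplies them by $2,-2,1,-1$. So they vanish. With
the notation $a_-=h$, the only commutators left to consider are
$z_{ij}=[a_i,a_j]\in Z$.

We now have $U_n=\exp(X_n+r_n)$ and $V_n=Y_n+s_n$. Here $X_n$, $Y_n$ are the
expressions in (\ref{nf1}), and $r_n$, $s_n$ are local with values in $Z$.
Modulo the image of $[\bb,\bb]$, which commutes with the $a_i$ for $i\ne-$,
\[
  X_n\equiv\sum a_i\bar\rho^i_n,\qquad Y_n\equiv\sum a_i\sigma^i_n,
\]
with $i=-$ included in the sums. So the $z_{ij}$ enter (\ref{zc}) only through
the terms $[X_n,Y_n]+\frac12[X_n,DX_n]$. Everything else cancels as in section
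\ref{s-zcr}, and we are left with
\[
  Dr_n-\Delta s_n+\tfrac12\sum z_{ij}\,\bar\rho^i_n(\sigma^j_n+\sigma^j_{n+1})=0 .
\]

Apply the Lemma to each linear functional on $Z$. We get $z_{ij}=0$. The
characteristic of $r_n$ has bounded range, so only finitely many of the
independent $q^i$ occur in it, and it equals $\sum b_iq^i$ with $b_i\in Z$. As
at the end of the proof of the Lemma,
$r_n=\sum b_i\bar\rho^i_n+\Delta f_n$ and $s_n=\sum b_i\sigma^i_n+Df_n$. We may
take $f_n=0$ at the origin. The transformation $\exp(-f_n)$ and the change
$a_i\to a_i+b_i$ bring the problem to normal form. This completes the
induction.

\subsection*{Uniqueness and convergence.}

In a normal form, $Q_k$ is the characteristic element for $a_i=0$ plus
$\sum a_iq^i_k$. The successive leading coefficients give the $a_j$ with
$j\ge2$, and then $a_1+2ta_*$. Applying $D$ gives $a_*$. After these terms are
subtracted, (\ref{a}) and (\ref{gen}) give $a_0,h,e_0,e_1$. All these steps are
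gauge covariant. So a gauge transformation between two normal forms conjugates
the data by the value of $g_0$ at the origin.

Finally, the normal form of an analytic problem is analytic, since it involves
finitely many matrices or vector fields at each site. A formal gauge
transformation between two analytic problems satisfies
\[
  \delta_kg_n=\tilde\Gamma_kg_n-g_n\Gamma_k,\qquad Dg_n=\tilde V_ng_n-g_nV_n,
\]
where now $\Gamma_k=\delta_kT_{nm}\,T_{nm}^{-1}$ with $m\ll k$. These are
analytic first-order equations, which can be solved for the derivatives of
$g_n$ in $t$ and in its finitely many variables $x_k$. At the origin $g_n=1$.
The Cauchy--Kovalevskaya theorem, applied to one variable at a time, shows that
$g_n$ converges. Theorem 1 is proved.

\section{Miwa's shifts.}\label{s-miwa}

We now pass to the hierarchy, with $t_1=t$ and
$\partial_j=\partial/\partial t_j$. Let $\tau_n$ be formal power series in
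$\tm$ that solve (\ref{vek}), with $\tau_n(0)\ne0$, and take $u_n^0=u_n(0)$.
These initial values are arbitrary. Equation (\ref{vek}) says that the
following ratio solves (\ref{A}), so
\begin{equation}
  A_n(\zeta)=\frac{\tau_{n-1}\,\E\zeta\tau_n}{\tau_n\,\E\zeta\tau_{n-1}},\qquad
  \E\zeta u_n=u_n\frac{A_{n+1}}{A_{n-1}} .
\label{Atau}
\end{equation}
The Fay identity of \cite[section 3]{V} can be written as
\begin{equation}
  (\E\xi-1)(\E\zeta-1)\ln\tau_n=
  \ln\Bigl[1+\xi\zeta u_n\frac{A_{n+1}(\xi)-A_{n+1}(\zeta)}{\xi-\zeta}\Bigr],
\label{fay}
\end{equation}
up to a term independent of $n$.

We remove this term by multiplying all $\tau_n$ by a common factor, which
preserves (\ref{vek}). To see that this is possible, note that (\ref{fay})
gives $\partial_i\partial_j\ln\tau_n=\Omega^{ij}_n+b_{ij}(\tm)$, where the
$\Omega^{ij}_n$ are universal polynomials in the $u_k$ without constant term. A
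polynomial of this kind that is independent of $n$ on all solutions is zero.
Hence $\partial_k\Omega^{ij}_n$, and with it $\partial_kb_{ij}$, is symmetric in
$i,j,k$. So $b_{ij}$ is a Hessian and can be absorbed in the common factor. The
extra term in (\ref{fay}) then consists of polynomials of the same kind, and
vanishes.

Define the potentials
\begin{equation}
\begin{gathered}
  p^0_n=\ln\frac{\tau_n}{\tau_{n-2}},\qquad
  p^-_n=(-1)^n\ln\frac{\tau_{n-1}^2}{\tau_n\tau_{n-2}},\qquad
  \sum_{j\ge1}\xi^jp^j_n=\ln\frac{\E\xi\tau_{n-1}}{\tau_{n-1}},\\
  p^*_n=(n-1)p^0_n-\ln(\tau_{n-1}\tau_{n-2})
        +2\sum_jt_j\partial_j\ln\tau_{n-1}.
\end{gathered}
\label{pot}
\end{equation}
By (\ref{Atau}) and (\ref{fay}), $\Delta p^i_n=\rho^i_n$ and
$\partial_1p^i_n=\sigma^i_n$. For $i=*$ this holds at $t_2=t_3=\dots=0$, and we
extend $\rho^*_n$ to all times as $\Delta p^*_n$. Every $\partial_kp^i_n$ is a
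polynomial in the $u$'s near $n$. For $i=*$ it is a combination of such
polynomials with the coefficients $1,n,t_1,t_2,\dots$.

\medskip\noindent
\textbf{Theorem 2.} \emph{Every auxiliary problem of the Volterra lattice
extends to the whole VH. In the gauge (\ref{nf}) all its flows are contained in
the functional equation
\begin{equation}
  \E\zeta\Psi_n=\exp\Bigl(\sum_ia_i(\E\zeta-1)p^i_n\Bigr)M_n(\zeta)\,\Psi_n,
\label{main}
\end{equation}
where
\begin{equation}
  M_n(\zeta)=e^{-\zeta A_{n-1}e_n}\,
  \exp\Bigl(h_n\ln\frac{A_{n-1}}{A_n}
     -\sum_{j\ge1}\frac{\zeta^j}{j}\,\lambda^{2j}h_n\Bigr)\,
  e^{-\zeta u_nA_{n+1}e_{n+1}} .
\label{Mn}
\end{equation}
More precisely, (\ref{main}) and $\Psi_{n+1}=U_n\Psi_n$ have a unique common
formal solution with $\Psi_0(0)=1$. At $t_2=t_3=\dots=0$ it satisfies
$\partial_1\Psi_n=V_n\Psi_n$.}
\medskip

Here $\lambda^{2j}h_n$ stands for the image in $L$ of this element of $\bb$. In
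the version (\ref{nf1}) one applies $\theta_n$ to the exponents in (\ref{Mn}),
and subtracts from each $p^i_n$ its value at $\tm=0$.

To prove the theorem, put $\Psi_n=\exp(\sum a_ip^i_n)\,\Phi_n$. This removes
the $a_i$. We need the two identities
\begin{equation}
  M_{n+1}(\zeta)\,U_n=(\E\zeta U_n)\,M_n(\zeta),\qquad
  \bigl(\E\xi M_n(\zeta)\bigr)M_n(\xi)=\bigl(\E\zeta M_n(\xi)\bigr)M_n(\zeta).
\label{cons}
\end{equation}
They are identities between $\bb$-valued series, so it is enough to check them
in the faithful representation (\ref{loop}).

Write the vector in (\ref{std}) as
$(\lambda^n\varphi_n,-\lambda^{n-1}\varphi_{n-1})^T$. The difference equation
becomes $\varphi_{n+1}-\varphi_n=-\lambda^{-2}u_n\varphi_{n-1}$. Consider the
classical Darboux map
\begin{equation}
  \tilde\varphi_n=A_n\varphi_n-(A_n-1)\varphi_{n-1}.
\label{dar}
\end{equation}
By (\ref{A}) and (\ref{Atau}),
\[
  \tilde\varphi_{n+1}-\tilde\varphi_n
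  =A_{n+1}(\varphi_{n+1}-\varphi_n)-(A_n-1)(\varphi_n-\varphi_{n-1})
  =-\lambda^{-2}(\E\zeta u_n)\,\tilde\varphi_{n-1}.
\]
On vectors, (\ref{dar}) acts by the matrix
\[
  \begin{pmatrix}A_n&\lambda(A_n-1)\\
  -\zeta\lambda A_{n-1}A_n&A_{n-1}(1-\zeta\lambda^2A_n)\end{pmatrix}.
\]
Its determinant is $A_nA_{n-1}(1-\zeta\lambda^2)$. After division by the square
root of the determinant, its Gauss decomposition is $J^nM_nJ^{-n}$. This proves
the first identity.

The composition of the maps (\ref{dar}) with parameters $\xi$ and $\zeta$ is a
combination of $\varphi_n,\varphi_{n-1},\varphi_{n-2}$ whose coefficients add
up to $1$. By (\ref{vek}) and (\ref{Atau}), the first and the last are
\[
  \frac{\tau_{n-1}\,\E\xi\E\zeta\tau_n}{\tau_n\,\E\xi\E\zeta\tau_{n-1}}
  \qquad\text{and}\qquad
  \xi\zeta\,\frac{\tau_{n-3}\,\E\xi\E\zeta\tau_{n+1}}
                 {\tau_{n-1}\,\E\xi\E\zeta\tau_{n-1}} .
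\]
Both are symmetric in $\xi$ and $\zeta$, which proves the second identity.

Now fix $\Phi_n(0)$ by $\Phi_0(0)=1$ and $\Phi_{n+1}=U_n\Phi_n$. Define
$\Phi_n$ at the point $t_j=(\zeta_1^j+\dots+\zeta_m^j)/j$ by applying
$\E\zeta\Phi_n=M_n(\zeta)\Phi_n$ successively with
$\zeta=\zeta_1,\dots,\zeta_m$. By the second identity the result is symmetric
in the $\zeta$'s. Setting $\zeta_m=0$ gives the result for $m-1$. Since the
power sums freely generate the symmetric functions, we obtain a unique formal
series $\Phi_n(\tm)$ solving the functional equation. The first identity gives
$\Phi_{n+1}=U_n\Phi_n$ for all $\tm$. Finally,
$M_n=1+\zeta V_n|_{a=0}+O(\zeta^2)$. This ends the proof.

\section{Baker--Akhiezer functions and Miura maps.}\label{s-baf}

For linear problems the data of Theorem 1 can be described further. Put
$z=\lambda^2$. The kernel of a finite-dimensional representation of $\bb$ meets
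$\C[z]e_0$ and $\C[z]e_1$ in nonzero subspaces stable under $\ad(zh)$. These
have the form $\pi_0\C[z]e_0$ and $\pi_1\C[z]e_1$, with nonzero polynomials
$\pi_0,\pi_1$. Since $[e_0,e_1]=-2zh$, the kernel contains $\pi\bb$, where
$\pi=z\pi_0\pi_1$. By the Chinese remainder theorem,
\begin{equation}
  \bb/\pi\bb=\bb/z^{m_0}\bb\;\oplus\;\bigoplus_{j=1}^s
  sl_2\bigl(\C[\lambda]/(\lambda-\lambda_j)^{m_j}\bigr),
\label{crt}
\end{equation}
where the $\lambda_j^2$ are the distinct nonzero roots of $\pi$. The first
summand is solvable.

Let $\Phi_n(\lambda)$ be the $2\times2$ solution of (\ref{nf}) for the data
(\ref{loop}) and $a_i=0$, with $\Phi_0=1$ at the origin. Up to gauge and a
choice of basis, this is the Baker--Akhiezer matrix of (\ref{std}). Its formal
counterpart at $\lambda=\infty$ is the one written through the Miwa shifts in
\cite[section 4]{V}.

\medskip\noindent
\textbf{Corollary.} \emph{(i) In the gauge (\ref{nf}), the entries of a
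fundamental solution of any Lax pair of (\ref{ve}) are polynomials in finitely
many of the following: the entries of derivatives $\partial_\lambda^k\Phi_n$ at
fixed points $\lambda$, the potentials (\ref{pot}), and exponentials of their
constant multiples.}

\emph{(ii) Suppose that a Lax pair is irreducible, that is, not gauge
equivalent to a block triangular one. Then it is gauge equivalent to the
product of a scalar pair and
\[
  \mathrm{Sym}^{k_1}(\lambda_1)\otimes\dots\otimes\mathrm{Sym}^{k_s}(\lambda_s),
\]
where $\mathrm{Sym}^k(\lambda)$ is the $k$th symmetric power of (\ref{std}) and
the $\lambda_j^2$ are distinct and nonzero. If the pair is also rational in the
$u_k$, with no explicit dependence on $n$ and $t$, then the gauge
transformation can be chosen with the same properties.}
\medskip

For (i), integrate the representation to the simply connected group of
(\ref{crt}). The solution with values in this group is given by the Taylor
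polynomials of $\Phi_n(\lambda)$ at $0,\lambda_1,\dots,\lambda_s$. A
representation of $SL_2(\C[\lambda]/(\lambda-\lambda_j)^{m_j})$ is polynomial,
because the Lie algebra is perfect and so its radical acts nilpotently. At
$\lambda=0$ the Taylor polynomial is
$\exp\bigl(h(p^-_n-\mathrm{const})\bigr)$ times an element of the derived
group, and the derived group acts unipotently by Lie's theorem. It remains to
multiply by $\exp(\sum a_ip^i_n)$.

For (ii), the representation is irreducible. Hence the $a_i$ and the radical of
(\ref{crt}) act by scalars, and what is left is an irreducible representation
of a sum of copies of $sl_2$. By (\ref{gen}) and Schur's lemma, $g_n$ is
determined up to a scalar by the condition that it intertwines the traceless
parts of $Q_{n-1},Q_n,Q_{n+1}$ at the site $n$. For a rational autonomous pair
this is a linear system with rational autonomous coefficients. It therefore has
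a solution of the same kind, and the remaining factor goes into the scalar
pair.

In particular, every irreducible $2\times2$ pair is equivalent to (\ref{std})
times a scalar pair. An irreducible $d\times d$ pair involves at most
$\log_2d$ parameters $\lambda_j$.

The nonlinear case covers the Miura maps. Suppose that an analytic substitution
$u_n=\mu(v_n,\dots,v_{n+d})$, depending on both extreme arguments, sends an
analytic evolutionary lattice for $v_n$ to (\ref{ve}). Near a generic point it
can be solved for $v_{n+d}$ and for $v_n$. Then
$\Psi_n=(v_n,\dots,v_{n+d-1})$ satisfies a nonlinear auxiliary problem. So every
such modified lattice, for any $d$, locally inherits all flows of the VH, and
(\ref{main}) is its functional representation. The inherited flows may depend
explicitly on $n$ and on the times.

\section{Conclusion.}

The pair (\ref{std}) and the conservation laws generate every local auxiliary
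problem of the Volterra lattice. As a result, the elimination of auxiliary
objects by the Miwa shifts, carried out in \cite{V} for one pair, works for all
of them through the single equation (\ref{main}).

The classification is local, near an arbitrary point with all $u_n\ne0$, except
for the global statement about irreducible rational pairs. As in \cite{V}, the
Miwa shifts are formal series. For nonlinear problems Theorem 1 reduces the
question to actions of $\bb$ and the commuting $a_i$ by vector fields, and we
have not listed these actions.

\section*{Appendix.}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove the Lemma of section \ref{s-cl}. Adjoin independent variables
$p^i_0$, and define
\[
  \Delta p^i_n=\rho^i_n,\qquad Dp^i_n=\sigma^i_n,\qquad
  \delta_kp^i_n=\sum_{m<n}\delta_k\rho^i_m .
\]
Thus $\delta_kp^i_n$ is $0$ for $n\ll k$ and $q^i_k$ for $n\gg k$. The
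$\delta_k$ still commute and obey (\ref{comm}), as one sees on $p^i_n$ with $n$
far to the left. Let $\mathcal W$ be the space of solutions of (\ref{cos}) of
the form
\[
  q_n=(\text{local})+\sum w_{ij}\,p^i_nq^j_n,
\]
with finitely many nonzero constants $w_{ij}$. We call $w$ the \emph{tail} of
$q$. For $m\ll n$,
\begin{equation}
  \delta_mq_n=\sum w_{ij}\,q^i_mq^j_n .
\label{tail}
\end{equation}
We shall use the following remark several times. Suppose that a sequence is
affine in the $p^i_n$, with local coefficients, and does not depend on $n$.
Then all $\delta_k$ annihilate it (take $n\ll k$), and by (I) it is a function
of $t$ only.

\subsection*{Solutions with a tail.}

We first construct the elements of $\mathcal W$ that correspond to the known
non-isospectral flows \cite{MF}. Put $P_n=\sum_{j\ge1}\zeta^jp^j_n$ and
\[
  \omega_n=\zeta^ne^{p^0_n-t/\zeta},\qquad
  \chi_n=\zeta^ne^{p^0_{n+1}+P_{n+2}-t/\zeta},\qquad
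  \varphi_n=\frac{(1+\kappa_n)\,\omega_n}{\chi_{n-1}} .
\]
Both $\chi$ and $\varphi$ solve
\begin{equation}
  \varphi_{n+1}=\varphi_n-\zeta u_n\varphi_{n-1},\qquad
  D\varphi_n=u_n(\varphi_n-\varphi_{n-1}).
\label{sc}
\end{equation}
For $\chi$ this follows from $\chi_n/\chi_{n-1}=\zeta u_nA_{n+1}$, (\ref{A})
and (\ref{rho}). Next, (\ref{kappa}) gives
$\varphi_{n-1}\chi_n=\kappa_n\omega_n$. So the Wronskian
$\varphi_n\chi_{n-1}-\varphi_{n-1}\chi_n$ equals $\omega_n$, and
$\omega_{n+1}=\zeta u_n\omega_n$ gives the first equation for $\varphi$. By
(\ref{cos}) and (\ref{kappa}), both sides of the second one equal
$-u_n\kappa_{n-1}\varphi_n/(1+\kappa_n)$.

The matrix
$F_n=\bigl(\begin{smallmatrix}\varphi_n&\chi_n\\
\varphi_{n-1}&\chi_{n-1}\end{smallmatrix}\bigr)$ therefore satisfies
\[
  F_{n+1}=\begin{pmatrix}1&-\zeta u_n\\1&0\end{pmatrix}F_n,\qquad
  DF_n=\begin{pmatrix}u_n&-u_n\\ \zeta^{-1}&u_{n-1}-\zeta^{-1}\end{pmatrix}F_n .
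\]
Let $\vartheta=\zeta\,d/d\zeta$ and $S_n=\vartheta F_n\,F_n^{-1}$. Applying
$\vartheta$ to these equations gives
\[
  DS^{11}_n=-u_nS^{21}_n-\zeta^{-1}S^{12}_n
  =u_n\bigl(S^{11}_{n+1}-S^{11}_{n-1}-1\bigr).
\]
Hence $n/2-S^{11}_n$ solves (\ref{cos}). Here
$S^{11}_n=(1+\kappa_n)\vartheta\ln\varphi_n-\kappa_n\vartheta\ln\chi_n$. Adding
the solution $1+\kappa_n+\vartheta\kappa_n$, we obtain the solution
\begin{equation}
  \frac n2+\Bigl(n+\frac t\zeta\Bigr)\kappa_n
  +(1+\kappa_n)\,\vartheta P_{n+1}+\kappa_n\,\vartheta P_{n+2}.
\label{master}
\end{equation}
Let $\mu^N$ be the coefficient of $\zeta^N$ in it, for $N\ge1$. This is
$tq^{N+1}_n$ plus terms annihilated by $\delta_k$ for $k\ge n+N$. So
$\mu^N\in\mathcal W$ has order $N$ and leading coefficient $t$. The nonzero
entries of its tail are
\begin{equation}
  w_{N0}=N,\qquad w_{j,N-j}=2j\quad(1\le j<N).
\label{mtail}
\end{equation}

We claim that \emph{$\mathcal W$ is spanned by the $q^i$ and the $\mu^N$.} The
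proof is by induction on the order $N$ of $q\in\mathcal W$.

\subsection*{Order $N\le0$.}

Now $\delta_nq_n=c(t)u_n$, and $\delta_kq_n=0$ for $k>n$. By (\ref{G}),
\begin{equation}
  \delta_{n-1}q_n+q_n+q_{n-1}=c\,(u_n+u_{n-1})+nc'+c_1(t).
\label{low}
\end{equation}
Apply $\delta_k$ with $k\ge n$ to (\ref{tail}). By (I), $w_{ij}=0$ unless $j$
is $0$ or $-$. Apply $\delta_m$ with $m\ll n$ to (\ref{low}). This gives
$w_{i0}=0$. Put $\gamma=\sum_iw_{i-}q^i$. Then
\[
  B_{nk}=\delta_kq_n-(-1)^n\gamma_k
\]
vanishes for $k\ll n$, and satisfies the same equation (\ref{dcos}) as
$\delta_kq_n$.

Suppose that there is a largest $l\ge1$ with $B_{n,n-l}\ne0$ for some $n$.
Equation (\ref{dcos}) with $k=n-l-1$ gives
$B_{n,n-l}=\tilde c\,u_{n-l}\cdots u_n$, where $\tilde c$ is independent of $n$
and hence a function of $t$. Applying $\delta_n$ we get
$G^l_{n-l}[\gamma]=-(-1)^n\tilde c$. The left-hand side is a polynomial in the
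$u$'s with no explicit dependence on $n$. So $\tilde c=0$, a contradiction.

Thus $\delta_kq_n=(-1)^n\gamma_k$ for all $k<n$. Applying $\delta_{n-1}$ to
(\ref{low}) gives $(\delta_{n-1}+1)\gamma_{n-1}=0$. As $\gamma_{n-1}$ is a
polynomial in $u_{n-1}$, it is zero. Therefore $q_n=cu_n+d_n(t)$, and
(\ref{cos}) gives $d_n'=0$ and $d_{n+1}-d_{n-1}=c'$. So $q$ is a combination of
$q^-,q^0,q^*,q^1$.

\subsection*{Order $N\ge1$.}

Let $c(t)$ be the leading coefficient. It is enough to show that $c''=0$, since
then a combination of $\mu^N$ and $q^{N+1}$ can be subtracted to lower the
order.

Put $\hat G=G[q^{N+1}]$. Then $\hat G^N=1$, and (\ref{G}) with homogeneity
gives $\hat G^{N-1}_n=\sum_{i=n}^{n+N}(u_i+u_{i-1})$. The differences
$K^l=G^l[q]-c\,\hat G^l$ satisfy (\ref{G}) with the extra term $c'\hat G^l$ on
the right. The equation with $l=N$ gives $K^{N-1}_n=nc'+c_1(t)$. The next one is
\[
  \Delta K^{N-2}_n=nc''+c_1'
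  +(nc'+c_1)(u_{n+N}+u_{n+N-1}-u_n-u_{n-1})+c'\hat G^{N-1}_n .
\]
Apply $\delta_m$ and sum over $n$. The last two terms contribute $-2Nc'u_m$ and
$(2N+2)c'u_m$. So $\delta_mG^{N-2}_n[q]=2c'u_m$ for $n\gg m$. By (\ref{tail})
and (I),
\[
  2c'=\sum_jw_{1j}\,G^{N-2}_n[q^j].
\]
Only $q^*$ contains $t$, and $\partial_tq^*=2q^1$. Hence
$c''=w_{1*}G^{N-2}_n[q^1]$. The last factor is $0$ for $N\ge3$, and it is the
nonconstant function $u_n+u_{n-1}$ for $N=1$. In these cases $c''=0$.

For $N=2$ we only get that $c''$ is a constant. Extend $\partial_t$ by
$\partial_tp^*_n=2p^1_n$, and by zero on the other potentials. It commutes with
$D$ and $\delta_k$, and it preserves $\mathcal W$. The element
$\partial_tq-c''\mu^2-c'(0)q^3$ has order at most $1$. By the cases already
proved, it is a combination of $\mu^1$ and the $q^i$. So the entry $(2,0)$ of
the tail of $\partial_tq$ equals $2c''$. But every nonzero entry of the tail of
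$\partial_tq$ has an index equal to $1$. Hence $c''=0$, and the claim is proved.

By (\ref{mtail}), a combination of the $\mu^N$ has $w_{0N}=0$, while $w_{N0}$
is $N$ times the coefficient of $\mu^N$. Therefore \emph{an element of
$\mathcal W$ with an antisymmetric tail has zero tail, and is a combination of
the $q^i$.}

\subsection*{Proof of the Lemma.}

Let $\bar p^i_n$ be potentials of $\bar\rho^i_n$; they differ from $p^i_n$ by
constants. Since $w$ is antisymmetric, (\ref{quad}) says that
$D\tilde r_n=\Delta\tilde s_n$, where
\[
  \tilde r_n=r_n+\tfrac12\sum w_{ij}\,\bar\rho^i_n\bar p^j_n,\qquad
  \tilde s_n=s_n+\tfrac12\sum w_{ij}\,\sigma^i_n\bar p^j_n .
\]
For $m\gg k$ put
\[
  q_k=\sum_{n<m}\delta_k\tilde r_n-\tfrac12\sum w_{ij}\,\bar p^i_mq^j_k .
\]
This does not depend on $m$, and it equals $-\sum w_{ij}p^i_kq^j_k$ plus a
local sequence. It solves (\ref{cos}), by (\ref{comm}) and
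$\delta_k\tilde s_m=\frac12\sum w_{ij}\sigma^i_mq^j_k$. So $q\in\mathcal W$ has
the antisymmetric tail $-w$. It follows that $w=0$, and that the characteristic
of $r_n$ is $\sum b_iq^i$.

Subtract $\sum b_i\bar\rho^i_n$ from $r_n$ and $\sum b_i\sigma^i_n$ from $s_n$.
The characteristic is now zero. So the closed form
$\sum_k\bigl(\sum_{m<n}\delta_kr_m\bigr)dx_k$ involves only variables within a
bounded distance of $n$. It is the differential of a local $f_n$, and
$r_n-\Delta f_n$ depends only on $n$ and $t$. Adding functions of $t$ to the
$f_n$, we make this difference zero. Then $s_n-Df_n$ is local and independent
of $n$, hence a function of $t$. It is removed by adding one function of $t$ to
all $f_n$. The Lemma is proved.

\end{document}
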